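# A short elementary proof of the sample complexity bounds for matrix and tensor normal models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franks, Oliveira, Ramachandran and Walter proved nearly optimal error bounds for the maximum likelihood estimator in the tensor and matrix normal models. We reprove both bounds from the chi-square tail inequality and the volume bound for nets. The tensor bound follows from one scalar inequality for the exponential. The matrix bound follows from a level-set argument on a weighted bipartite graph. The proofs also improve the failure probability in the first result and remove the logarithms from the sample threshold in the second.

## 1. Introduction

Let $D=d_1\cdots d_k$, and let $\mathbb P$ be the set of Kronecker products of positive definite matrices of sizes $d_1,\dots,d_k$. Let $x_1,\dots,x_n$ be independent samples from $\mathcal N(0,\Theta^{-1})$, where $\Theta=\Theta_1\otimes\cdots\otimes\Theta_k\in\mathbb P$. Put $N=nD$. The maximum likelihood estimator (MLE) $\widehat\Theta$ is the minimizer over $\mathbb P$ of
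$$f_x(\Psi)=\operatorname{tr}(\rho\Psi)-\frac1D\log\det\Psi,\qquad \rho=\frac1N\sum_{l=1}^n x_lx_l^T .$$
Write $\|\cdot\|$ for the operator norm. Errors are measured by
$$d_{\rm FR}(\Psi,\Theta)=\tfrac1{\sqrt2}\|\log(\Theta^{-1/2}\Psi\Theta^{-1/2})\|_F,\qquad d_{\rm op}(\Psi,\Theta)=\|\log(\Theta^{-1/2}\Psi\Theta^{-1/2})\|.$$
Kronecker factors are determined only up to scalars. The *equal-determinant convention* makes $(\det\Theta_a)^{1/d_a}$ independent of $a$, and likewise for $\widehat\Theta$.

### Known results

The main theorem of [FORW] is its sample complexity theorem, which has two parts. In both, $t\ge1$.

**Tensor part (Theorem 1.10).** If $nD\ge Ck^2d_{\max}^3t^2$, then the MLE is unique and
$$d_{\rm FR}(\widehat\Theta,\Theta)=O\Big(t\,d_{\max}\sqrt{k/n}\Big),\qquad d_{\rm FR}(\widehat\Theta_a,\Theta_a)=O\Big(t\,d_{\max}\sqrt{kd_a/(nD)}\Big),$$
except with probability $ke^{-c_1t^2d_{\max}}+k^2\big(\sqrt{nD}/(kd_{\max})\big)^{-c_2d_{\min}}$.

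**Matrix part (Theorem 1.11).** Let $k=2$ and $2\le p=d_1\le q=d_2$. If $n\ge C\frac qp\max\{\log q,\,t^2\log^2p\}$, then
$$d_{\rm op}(\widehat\Theta_1,\Theta_1)=O\Big(t\sqrt{\tfrac p{nq}}\log p\Big),\qquad d_{\rm op}(\widehat\Theta_2,\Theta_2)=O\Big(t\sqrt{\tfrac q{np}}\log p\Big),$$
except with probability $e^{-cpt^2}$.

The proofs in [FORW] are the simplest I know, although I could not search the literature. Ramachandran's thesis [R] develops the scaling approach further. I also have an unverified recollection of a 2026 preprint, I believe by He and Cheng, that lowers the tensor threshold to order $k^2d_{\max}^2$ by adding a Lipschitz extension argument to the Hessian estimates. I neither use nor claim that improvement. The lower bounds and algorithmic results of [FORW] are separate theorems and are not treated here.

### Results proved here

**Theorem A.** Put $m=\sum_a d_a^2$ and $s=1+\sum_a d_a$. Let $t\ge1$ and $nD\ge3000\,smt^2$. With probability at least $1-e^{-mt^2}$, the MLE exists, is unique, and satisfies, under the equal-determinant convention,
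$$d_{\rm FR}(\widehat\Theta,\Theta)\le27t\sqrt{\frac mn},\qquad d_{\rm FR}(\widehat\Theta_a,\Theta_a)\le27t\sqrt{\frac{d_am}{nD}}\quad\text{for all }a.$$

Since $s\le2kd_{\max}$ and $d_{\max}^2\le m\le kd_{\max}^2$, this contains the tensor part, with a smaller failure probability.

**Theorem B.** Let $k=2$, $p=d_1\le q=d_2$, $t\ge1$ and $n\ge10^5t^2q/p$. With probability at least $1-e^{-pt^2}$, the MLE exists and is unique, and the following hold with a universal constant $C$.

1. If its factors are scaled so that $\det\widehat\Theta_1=\det\Theta_1$ (for example, both equal to $1$), then
$$d_{\rm op}(\widehat\Theta_1,\Theta_1)\le Ct\sqrt{\tfrac p{nq}}\log 2p,\qquad d_{\rm op}(\widehat\Theta_2,\Theta_2)\le Ct\sqrt{\tfrac p{nq}}\log 2p+Ct\sqrt{\tfrac q{np}}.$$
2. Under the equal-determinant convention, the same bounds hold with $Cq/(np)$ added to the first.

This gives the matrix part with a threshold free of logarithms. One point about scaling needs care. Theorem 1.11 is stated in [FORW] under the equal-determinant convention, but its proof uses a different scaling. Under that convention the statement is false without the extra term in item 2, as Section 5 shows. Our proof also gives the bounds of item 1 for the scaling actually used in [FORW].

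### What is simpler

| Ingredient in [FORW] | Replacement |
|---|---|
| Pisier's theorem on random quantum expanders, and block estimates for the Hessian | One net in the parameter space |
| Perturbation theory for the Hessian (Lemma D.3 and its supporting lemmas) | The inequality $e^h\ge1+h+h^2/3$ for $h\ge-1$ |
| The Kwok–Lau–Ramachandran operator scaling theorem, and the Franks–Moitra Cheeger, spectral gap and robustness lemmas | One level-set argument, proved in full (Proposition 3) |
| Concentration for Haar-random projections | Jensen's inequality |

Several ideas are borrowed. Geodesic convexity of the likelihood is due to Wiesel [W]. Trapping a minimizer inside a sphere is classical; see for example [RBLZ]. Normalizing the larger factor first, and testing expansion on pairs of projections, come from [FORW], which builds on Franks and Moitra. I recall the reduction from operator scaling to matrix scaling by diagonalization from [R], and Haar-to-Gaussian comparison by Jensen's inequality from the quantum information literature. The level-set argument adapts the usual proof that expanders have logarithmic diameter.

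## 2. Preliminaries

**Reduction to $\Theta=I$.** For invertible $g=g_1\otimes\cdots\otimes g_k$,
$$f_{gx}(\Psi)=f_x(g^T\Psi g)+\text{const}.\tag{1}$$
Take $g_a=\Theta_a^{1/2}$. The maps $\Psi_a\mapsto g_a\Psi_ag_a$ preserve both distances and respect both scaling conventions. We may therefore assume that every $\Theta_a=I$, so the samples are standard Gaussian.

**Logarithmic coordinates.** For a symmetric $D\times D$ matrix $M$, put
$$\tau(M)=\frac{\operatorname{tr}M}{D},\qquad \|M\|_\tau=\tau(M^2)^{1/2},\qquad \Delta(M)=\operatorname{tr}(\rho M)-\tau(M).$$
Let $\mathcal L$ be the space of matrices
$$H=h_0I+\sum_{a=1}^k I\otimes\cdots\otimes H_a\otimes\cdots\otimes I,$$
where $h_0\in\mathbb R$ and each $H_a$ is symmetric and traceless. Then $\dim\mathcal L\le m$ and $\mathbb P=\exp\mathcal L$. The equal-determinant factors of $e^H$ are $\exp(H_a+h_0I/k)$. Orthogonality of the summands and Cauchy–Schwarz give
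$$\|H\|_\tau^2=h_0^2+\sum_a\frac{\|H_a\|_F^2}{d_a},\qquad \|H\|\le|h_0|+\sum_a\|H_a\|_F\le\sqrt s\,\|H\|_\tau.\tag{2}$$

**Lemma 1.** For any data $x$, any $\Psi\in\mathbb P$ and any $H\in\mathcal L$, the function $z\mapsto f_x(\Psi^{1/2}e^{zH}\Psi^{1/2})$ is convex. If all minimizers of $f_x$ lie in a compact subset of $\mathbb P$, there is at most one.

*Proof.* Diagonalizing $H$ writes the function as $\sum_ic_ie^{\lambda_iz}$ plus an affine function, with $c_i\ge0$. It is therefore convex and analytic. Two distinct minimizers can be written as $\Psi$ and $\Psi^{1/2}e^H\Psi^{1/2}$ with $0\ne H\in\mathcal L$. The function is then constant on $[0,1]$, hence on $\mathbb R$. This gives a curve of minimizers that leaves every compact subset of $\mathbb P$. ∎

The next lemma is the standard chi-square bound [LM].

**Lemma 2.** For symmetric $M$ and $\delta>0$,
$$\Pr\big[\,|\Delta(M)|>2\delta\|M\|_\tau+2\delta^2\|M\|\,\big]\le2e^{-N\delta^2}.$$
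The same bound holds for any conditional expectation of $\Delta(M)$.

*Proof.* Assume $M\ne0$. Diagonalizing gives $N\Delta(M)=\sum_{i=1}^N\lambda_i(\gamma_i^2-1)$, where the $\gamma_i$ are independent standard Gaussians, $\sum_i\lambda_i^2=N\|M\|_\tau^2$ and $|\lambda_i|\le\|M\|$. For $|y|<1/2$,
$$\log\mathbb Ee^{y(\gamma_i^2-1)}=-y-\tfrac12\log(1-2y)\le \frac{y^2}{1-2|y|}.$$
Hence, for $0<\theta<1/(2\|M\|)$,
$$\log\mathbb Ee^{\pm\theta N\Delta(M)}\le \frac{N\theta^2\|M\|_\tau^2}{1-2\theta\|M\|}.$$
By Jensen's inequality this also holds for conditional expectations of $\Delta(M)$. Apply Markov's inequality with $\theta=\delta/(\|M\|_\tau+2\delta\|M\|)$. ∎

**Nets** (see [V, Chapter 4]). The unit ball and unit sphere of a $d$-dimensional normed space have $\eta$-nets of size at most $(1+2/\eta)^d$. For $\eta<1/2$, the supremum of the absolute value or norm exceeds its maximum over the net by a factor of at most

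- $(1-\eta)^{-1}$ for a linear form on a Euclidean sphere;
- $(1-2\eta)^{-1}$ for a quadratic form on a Euclidean sphere, or for a bilinear map on a product of two unit balls.

Indeed, moving one argument to a nearest net point changes the value by at most $\eta$ times the supremum.

## 3. Proof of Theorem A

Put $\delta=t\sqrt{5m/N}$. The hypothesis gives $\delta\sqrt s\le1/24$.

**Step 1: one net.** Fix $H\in\mathcal L$ with $\|H\|_\tau=1$. By (2), we have $\|H\|\le\sqrt s$, $\|H^2\|_\tau\le\sqrt s$ and $\|H^2\|\le s$. By Lemma 2, except with probability $4e^{-5mt^2}$,
$$|\Delta(H)|\le2\delta+2\delta^2\sqrt s\le3\delta,\qquad |\Delta(H^2)|\le2\delta\sqrt s+2\delta^2s\le\tfrac18.$$
Take a union bound over a $\frac14$-net of the unit sphere of $\mathcal L$. Since $\Delta(H)$ is linear in $H$ and $\Delta(H^2)$ is quadratic,
$$|\Delta(H)|\le4\delta\|H\|_\tau,\qquad|\Delta(H^2)|\le\tfrac14\|H\|_\tau^2\qquad\text{for all }H\in\mathcal L,\tag{3}$$
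except with probability $4\cdot9^me^{-5mt^2}\le e^{-mt^2}$. Assume (3) from now on.

**Step 2: one sphere.** For real $h\ge-1$,
$$e^h\ge1+h+\frac{h^2}2+\frac{h^3}6\ge1+h+\frac{h^2}3.$$
Suppose $\|H\|_\tau=17\delta$. Then $\|H\|\le1$ by (2), so $e^H\succeq I+H+H^2/3$. Since $\rho\succeq0$,
$$\begin{aligned}f_x(e^H)-f_x(I)&=\operatorname{tr}\big(\rho(e^H-I)\big)-\tau(H)\\&\ge\Delta(H)+\tfrac13\big(\|H\|_\tau^2+\Delta(H^2)\big)\\&\ge-4\delta\|H\|_\tau+\tfrac14\|H\|_\tau^2>0.\end{aligned}$$
By convexity of $z\mapsto f_x(e^{zH})$, it follows that $f_x(e^H)>f_x(I)$ whenever $\|H\|_\tau\ge17\delta$. The minimum of $f_x$ is therefore attained, and every minimizer $e^H$ has $\|H\|_\tau<17\delta$. By Lemma 1 the minimizer is unique.

For this minimizer $\widehat\Theta=e^H$, formula (2) gives
$$\|\log\widehat\Theta\|_F^2=D\|H\|_\tau^2,\qquad\|\log\widehat\Theta_a\|_F^2=\|H_a\|_F^2+\frac{d_ah_0^2}{k^2}\le d_a\|H\|_\tau^2.$$
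Both bounds follow because $17\sqrt{5/2}<27$. ∎

## 4. Proof of Theorem B

Now $N=npq$. We view each sample $x_l$ as a $p\times q$ matrix $X_l$, so that $x_l^T(\Psi_1\otimes\Psi_2)x_l=\operatorname{tr}(\Psi_1X_l\Psi_2X_l^T)$.

### 4.1 A deterministic bound

**Proposition 3.** Let $Y_1,\dots,Y_n$ be $p\times q$ matrices, and let $0<\varepsilon\le1/20$. For orthogonal projections $P$ on $\mathbb R^p$ and $Q$ on $\mathbb R^q$, put
$$w(P,Q)=\frac1N\sum_l\|PY_lQ\|_F^2,\qquad\alpha=\frac{\operatorname{rank}P}p,\qquad\beta=\frac{\operatorname{rank}Q}q.$$
Suppose that, for all $P$ and $Q$,
$$|w(P,I)-\alpha|\le\varepsilon\alpha,\qquad w(I,Q)=\beta,\tag{4}$$
$$w(P,Q)\le(\alpha+\beta)/3\quad\text{whenever }\alpha+\beta\le1.\tag{5}$$
Then $f_Y$ has a unique minimizer. It has the form $e^A\otimes e^{-B}$ with $A,B$ symmetric and
$$\|A\|,\|B\|\le L:=160\,\varepsilon\log2p.$$

*Proof.* Fix $R>0$, and let $(A,B)$ be any minimizer of $F(A,B)=f_Y(e^A\otimes e^{-B})$ over symmetric matrices with $\|A\|,\|B\|\le R$.

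**Claim.** All eigenvalues of $A$ and $B$ lie within $L$ of a single number $z_0$.

The claim suffices. Subtracting $z_0I$ from both $A$ and $B$ does not change $e^A\otimes e^{-B}$. So the constrained minimum is the same for all $R\ge L$, and it is a global minimum. Every global minimizer is a constrained minimizer for some $R$, so it lies in the compact set $\{e^A\otimes e^{-B}:\|A\|,\|B\|\le L\}$. Lemma 1 gives uniqueness.

**Step 1: a graph.** Let $(u_i)$ and $(v_j)$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues $a_i$ and $b_j$. Put $w_{ij}=\frac1N\sum_l(u_i^TY_lv_j)^2$. Then
$$F(A,B)=\sum_{i,j}w_{ij}e^{a_i-b_j}-\frac1p\sum_ia_i+\frac1q\sum_jb_j.$$
Form a bipartite graph with edge weights $w_{ij}$. Give row vertex $i$ *height* $a_i$ and *mass* $1/p$. Give column vertex $j$ height $b_j$ and mass $1/q$. For a vertex set $W$, let $\mu(W)$ be its mass and $\partial W$ the set of edges with exactly one end in $W$.

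By (4), each weighted degree is between $1-\varepsilon$ and $1+\varepsilon$ times the mass of the vertex. If $\mu(W)\le1$, then by (5) the edges inside $W$ weigh at most $\mu(W)/3$. For such $W$,
$$\sum_{ij\in\partial W}w_{ij}\ge\big(1-\varepsilon-\tfrac23\big)\mu(W)\ge\tfrac14\mu(W).\tag{6}$$
The total mass is $2$. Let $z_0$ be a median height, so that the vertices strictly above it have mass at most $1$, as do those strictly below it. For $z\ge z_0$, let $W_z$ be the set of vertices of height greater than $z$, and write $\mu_z=\mu(W_z)$.

**Step 2: lower a level set.** Let $\alpha$ and $\beta$ be the masses of the rows and of the columns in $W_z$. Put $\chi_{ij}=\mathbf 1_{a_i>z}-\mathbf 1_{b_j>z}$. Since $z\ge-R$, lowering all heights in $W_z$ by the same small amount respects the constraints. The derivative of $F$ in this direction is therefore nonnegative, which says
$$\sum_{i,j}w_{ij}e^{a_i-b_j}\chi_{ij}\le\alpha-\beta.$$
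By (4), $\sum_{i,j}w_{ij}\chi_{ij}$ is within $\varepsilon\alpha$ of $\alpha-\beta$. Also, $\chi_{ij}$ equals the sign of $a_i-b_j$ on $\partial W_z$ and vanishes elsewhere. Subtracting gives
$$\sum_{ij\in\partial W_z}w_{ij}\,\big|e^{a_i-b_j}-1\big|\le\varepsilon\alpha\le\varepsilon\mu_z.\tag{7}$$
If $\mu_z<1/p$, then $\alpha=0$. In that case (7) forces every edge of $\partial W_z$ to have weight zero, and (6) shows that $W_z$ is empty.

**Step 3: level sets shrink geometrically.** Put $h=20\varepsilon\le1$, and split the edges of $\partial W_{z+h}$ according to their lower end.

- If the lower end is outside $W_z$, then $|a_i-b_j|>h$, so $|e^{a_i-b_j}-1|\ge1-e^{-h}\ge10\varepsilon$. By (7), these edges weigh at most $\mu_{z+h}/10$ in total.
- Otherwise the lower end is in $W_z\setminus W_{z+h}$. By the degree bound, these edges weigh at most $\frac{21}{20}(\mu_z-\mu_{z+h})$ in total.

Together with (6), this gives
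$$\tfrac14\mu_{z+h}\le\tfrac1{10}\mu_{z+h}+\tfrac{21}{20}(\mu_z-\mu_{z+h}),\qquad\text{that is,}\qquad\mu_{z+h}\le\tfrac78\mu_z.$$
Take $\ell=\lfloor8\log p\rfloor+1\le8\log2p$. Then $\mu_{z_0+\ell h}\le e^{-\ell/8}<1/p$, so $W_{z_0+\ell h}$ is empty. Thus no height exceeds $z_0+L$.

For the lower bound, take $z\le z_0$ and raise the vertices of height less than $z$, using $\chi_{ij}=\mathbf 1_{a_i<z}-\mathbf 1_{b_j<z}$. Both the derivative inequality and the sign of $\chi_{ij}$ reverse, so (7) holds for these sets too. The same iteration shows that no height is below $z_0-L$. ∎

### 4.2 Gaussian data satisfy the hypotheses

The assumption of Theorem B says that $N\ge10^5t^2q^2$. Define
$$S=\frac1{np}\sum_lX_l^TX_l,\qquad Y_l=X_lS^{-1/2},\qquad T=\frac1{nq}\sum_lY_lY_l^T.$$
The matrix $S$ is almost surely invertible because $np\ge q$. For $d\in\{p,q\}$, put
$$\delta_d=\sqrt{3(d+pt^2)/N},\qquad\varepsilon_d=6\sqrt d\,\delta_d\le\frac{15td}{\sqrt N}\le\frac1{20}.$$

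**Condition (4).** We show that each of the bounds
$$\|S-I\|\le\varepsilon_q,\qquad\|T-I\|\le\varepsilon_p,\qquad|\Delta(I)|\le\varepsilon_p\tag{8}$$
fails with probability at most $e^{-3pt^2}$. For the third, apply Lemma 2 with $\delta=\delta_p$.

For a unit vector $v\in\mathbb R^q$, we have $v^T(S-I)v=\Delta(M)$ with $M=q\,I\otimes vv^T$. Here $\|M\|_\tau=\sqrt q$ and $\|M\|=q$, so Lemma 2 with $\delta=\delta_q$ bounds $|\Delta(M)|$ by $\varepsilon_q/2$. A $\frac14$-net gives the first bound, except with probability $2\cdot9^qe^{-3q-3pt^2}\le e^{-3pt^2}$.

For the second bound, stack the $X_l$ and the $Y_l$ into $np\times q$ matrices $X$ and $Y$. Multiplying $X$ on the left by an independent Haar orthogonal matrix preserves its law, fixes $S$, and makes $Y$ uniform on $\{Y:Y^TY=npI\}$. Hence $Y$ is independent of $S$. Since $\mathbb ES=I$,
$$\mathbb E[XX^T\mid Y]=\mathbb E[YSY^T\mid Y]=YY^T.$$
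Thus $u^T(T-I)u=\mathbb E[\Delta(p\,uu^T\otimes I)\mid Y]$ for every unit vector $u\in\mathbb R^p$. Lemma 2 covers conditional expectations, so the preceding net argument applies with $p$ in place of $q$.

We have $w(P,I)=\operatorname{tr}(PT)/p$, and $w(I,Q)=\beta$ because $\sum_lY_l^TY_l=npI$. So (8) implies (4) with $\varepsilon=\varepsilon_p$.

**Condition (5).** The condition is trivial if either projection is zero. Fix ranks $r,r'\ge1$ with $\mu:=r/p+r'/q\le1$. For $U\in\mathbb R^{p\times r}$ and $V\in\mathbb R^{q\times r'}$, consider the bilinear map
$$Z(U,V)=N^{-1/2}\,(U^TX_lV)_{l\le n}.$$
Its squared Euclidean norm is $\|Z(U,V)\|_F^2=\operatorname{tr}(\rho M)$, where $M=UU^T\otimes VV^T$. If $\|U\|,\|V\|\le1$, then $0\preceq M\preceq I$ and
$$\|M\|_\tau^2\le\tau(M)\le\frac{rr'}{pq}\le\frac{\mu^2}4\le\frac\mu4.$$
Lemma 2 with $\delta=\sqrt\mu/100$ gives $\|Z(U,V)\|_F^2\le0.27\mu$, except with probability $2e^{-10\mu t^2q^2}$.

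Take $\frac1{100}$-nets of the two operator norm balls. There are at most $201^{pr+qr'}\le e^{6\mu q^2}$ pairs of net points. Therefore
$$\sup_{\|U\|,\|V\|\le1}\|Z(U,V)\|_F^2\le\frac{0.27\mu}{0.98^2}\le0.3\mu,\tag{9}$$
except with probability $2e^{-4\mu t^2q^2}$. Since $\mu\ge2/q$, the bound (9) holds for all these rank pairs at once, except with probability $2q^2e^{-8qt^2}\le e^{-3pt^2}$.

Now write $P=UU^T$ and $Q=VV^T$, where $U$ and $V$ have orthonormal columns. By (8) and (9),
$$w(P,Q)=\|Z(U,S^{-1/2}V)\|_F^2\le0.3\mu\,\|S^{-1}\|\le0.3\mu\cdot\tfrac{20}{19}<\frac\mu3.$$
This is (5). The total failure probability is at most $4e^{-3pt^2}\le e^{-pt^2}$.

### 4.3 Conclusion

By Proposition 3 and (1), the MLE for $X$ exists, is unique, and equals $e^A\otimes S^{-1/2}e^{-B}S^{-1/2}$, where
$$\|A\|,\|B\|\le L\le2400\,t\sqrt{p/(nq)}\,\log2p.$$
Its factorizations are $\widehat\Theta_1=e^ce^A$ and $\widehat\Theta_2=e^{-c}S^{-1/2}e^{-B}S^{-1/2}$ for $c\in\mathbb R$. Bounding the norms of these matrices and their inverses gives
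$$\|\log\widehat\Theta_1\|\le L+|c|,\qquad\|\log\widehat\Theta_2\|\le L+|c|+2\varepsilon_q,\tag{10}$$
where $\varepsilon_q\le15t\sqrt{q/(np)}$.

If $\det\widehat\Theta_1=1$, then $|c|=|\operatorname{tr}A|/p\le L$. This proves item 1.

Under the equal-determinant convention,
$$-2c=\tfrac1p\operatorname{tr}A+\tfrac1q\operatorname{tr}B+\tfrac1q\log\det S.$$
We have $\frac1q\operatorname{tr}S-1=\Delta(I)$, and $|\log y-(y-1)|\le(y-1)^2$ for $|y-1|\le\frac12$. So (8) gives $2|c|\le2L+\varepsilon_p+\varepsilon_q^2$. Moreover,
$$\varepsilon_q^2=\frac{108(q^2+pqt^2)}N\le\frac{108\,q}{np}+t\sqrt{\frac p{nq}}.$$
Insert this into (10). In the second bound, the term $q/(np)\le1$ is absorbed by $t\sqrt{q/(np)}$. This proves item 2. ∎

## 5. The scaling of the factors in Theorem 1.11

This section is not needed for the proofs above.

The proof in [FORW] imposes equal determinants on the MLE for $Y$ and then transforms the second factor back without rescaling. In our notation, this is the choice $-2c=\frac1p\operatorname{tr}A+\frac1q\operatorname{tr}B$. It has $|c|\le L$, so (10) gives the bounds of item 1 for exactly those factors.

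If equal determinants are imposed on the MLE for $X$, the extra term in item 2 cannot be dropped. Take $\Theta=I$. Optimality under scalar multiplication gives $\operatorname{tr}(\rho\widehat\Theta)=1$, so
$$1-\tfrac2p\log\det\widehat\Theta_1=f_x(\widehat\Theta)\le f_x(I\otimes S^{-1})=1+\tfrac1q\log\det S.$$
Hence $d_{\rm op}(\widehat\Theta_1,I)\ge-\frac1{2q}\log\det S$. By the Cauchy–Binet formula,
$$\mathbb E\det S=\prod_{j=0}^{q-1}\Big(1-\frac j{np}\Big)\le e^{-q(q-1)/(2np)}.$$
By Markov's inequality, outside an event of probability $e^{-q(q-1)/(4np)}$, any MLE satisfies
$$d_{\rm op}(\widehat\Theta_1,I)\ge\frac{q-1}{8np}.$$
Take $p=2$, $t=1$, $n=\lceil q^{3/2}\rceil$ and $q\to\infty$. The hypothesis of Theorem 1.11 holds, and with probability tending to one the error is $\Omega(q^{-1/2})$. The bound without the extra term would be $O(q^{-5/4})$.

## References

References other than [FORW] are cited from memory.

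- **[FORW]** C. Franks, R. Oliveira, A. Ramachandran, M. Walter, *Near optimal sample complexity for matrix and tensor normal models via geodesic convexity*, arXiv, October 2021. The results of Pisier, Franks–Moitra and Kwok–Lau–Ramachandran mentioned above are stated in its Appendices C and E.
- **[LM]** B. Laurent, P. Massart, *Adaptive estimation of a quadratic functional by model selection*, Ann. Statist. 28 (2000).
- **[R]** A. Ramachandran, *Geodesic convex analysis of group scaling for the Paulsen problem and the tensor normal model*, PhD thesis, University of Waterloo, 2021.
- **[RBLZ]** A. Rothman, P. Bickel, E. Levina, J. Zhu, *Sparse permutation invariant covariance estimation*, Electron. J. Stat. 2 (2008).
- **[V]** R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
- **[W]** A. Wiesel, *Geodesic convexity and covariance estimation*, IEEE Trans. Signal Process. 60 (2012).
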